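\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cat}{\mathrm{CAT}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[The $B_3$ Deligne complex]{A short proof that the $B_3$ Deligne complex is $\mathrm{CAT}(0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Goldman and Herron that the spherical Deligne complex of type $B_3$ is $\cat(1)$, and hence that the Moussong metric is $\cat(0)$ for every $3$-dimensional Artin group with no $H_3$ subdiagram. We deform the Euclidean metric on the complement of the complexified $B_3$ arrangement so that the three coordinate hyperplanes move to infinity. The remaining singularities have rank at most two, where the curvature bound is known, and the bound survives when the deformation is undone.
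\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every Coxeter group has an associated Artin group, which acts on a space called its Deligne complex. Charney and Davis showed that the $K(\pi,1)$ conjecture for an Artin group is equivalent to the contractibility of this complex, and they conjectured that its Moussong metric is $\cat(0)$ \cite[Conj.~3]{CD95}. The $K(\pi,1)$ conjecture has since been proved in dimension three \cite{HP}, and a general proof has been announced \cite{OAI}. The conjecture about curvature is stronger and is known in few cases. It reduces to showing that spherical Deligne complexes are $\cat(1)$. This was done in rank two by Charney and Davis \cite{CD95}, for type $A_3$ by Charney \cite{Cha}, and for type $B_3$ by Goldman and Herron \cite{GH}.

Both proofs in rank three work by excluding closed geodesics of length less than $2\pi$. For $B_3$, Goldman and Herron move such a loop into the $1$-skeleton and are left with cycles of $4$, $6$, $8$ and $10$ edges. They treat these separately, using a semilattice found by Haettel \cite{Hae}, an embedding into the complex of type $A_5$, and Huang's results on $6$-cycles and Falk subcomplexes \cite{Hua}.

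Our proof does not examine loops in the complex. The cone over the spherical Deligne complex $D(B_3)$ is a retract of the completed universal cover of
\[
M(B_3)=\{z\in\C^3 : z_i\neq 0,\ z_i\neq\pm z_j \text{ for } i\neq j\}.
\]
By a general theorem of Allcock \cite{All}, the curvature of such a branched cover can be checked on its tangent cones. For the Euclidean metric this gives nothing, since the tangent cone at the origin is the whole space. We therefore use the metrics
\[
g_\eps=\sum_{i=1}^3\Bigl(1+\frac{\eps}{|z_i|^2}\Bigr)|dz_i|^2,\qquad \eps>0,
\]
which are complete and nonpositively curved on $(\C^*)^3$. The origin is now infinitely far away, and the remaining hyperplanes form only singularities of types $A_1$ and $A_2$. The branched cover is thus $\cat(0)$ for each $\eps>0$, and we let $\eps$ tend to $0$. This recovers the main theorem of \cite{GH}.

\begin{thm}[Goldman--Herron]\label{thm:cat1}
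With its spherical Moussong metric, $D(B_3)$ is a $\cat(1)$ space.
\end{thm}

As in \cite{GH}, the following consequence is then immediate from \cite{CD95,Cha}.

\begin{thm}[Goldman--Herron]\label{thm:cat0}
Let $\Gamma$ be a Coxeter--Dynkin diagram of dimension at most $3$ in which $H_3$ does not occur as a subdiagram. Then the Deligne complex $\Phi(\Gamma)$ is $\cat(0)$ in the Moussong metric, and the $K(\pi,1)$ conjecture holds for $A(\Gamma)$.
\end{thm}

The argument proves a stronger statement, which we have not found in the literature.

\begin{thm}\label{thm:complex}
Give $M(B_3)$ the Euclidean metric. Then the metric completion of its universal cover is $\cat(0)$.
\end{thm}

Allcock conjectured this for every finite Coxeter group and showed that his conjecture implies that of Charney and Davis \cite[Conj.~1.4]{All}. The rank two case is proved by Panov and Petrunin in \cite{PP16}, where type $A_2$ is also traced back to \cite{CD93}. See \cite{PP26} for recent partial progress on braid arrangements.

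Apart from standard facts, the proofs of Theorems \ref{thm:cat1} and \ref{thm:complex} use two published results: Allcock's criterion and the case $A_2$. We neither use nor reprove the combinatorial criterion for abstract complexes of $B_3$ simplices developed in \cite{GH}. Two of our ingredients are familiar from other settings. One is the description of type $B_n$ by configurations of points in an annulus \cite{KP}. The other is the device, common in complex geometry, of making a metric complete by adding a small multiple of a complete one \cite{Dem}. Our contribution is to observe that in type $B$ this device keeps the curvature nonpositive and the mirrors totally geodesic, while lowering the rank of the singularities.

Section \ref{sec:criteria} states the two results we use and a lemma on limits. Section \ref{sec:background} fixes notation for Artin groups. Section \ref{sec:geometry} constructs the retraction onto the cone over the spherical Deligne complex. Section \ref{sec:deform} studies the metrics $g_\eps$ and proves the three theorems.

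\section{Criteria for \texorpdfstring{$\cat(0)$}{CAT(0)} branched covers}\label{sec:criteria}

Let $(M,g)$ be a connected Riemannian manifold, not necessarily complete. We give the universal cover $\widetilde M$ the path metric induced by $g$, and write $\widehat M_g$ for its metric completion. When $M$ is an open subset of a Euclidean space with the Euclidean metric, we write simply $\widehat M$.

The first result is a Riemannian counterpart of Gromov's link condition.

\begin{thm}[Allcock {\cite[Thm.~1.3 and \S5]{All}}]\label{thm:allcock}
Let $(N,g)$ be a complete connected Riemannian manifold of nonpositive sectional curvature. Let $\Delta\subset N$ be a finite union of totally geodesic submanifolds of codimension $2$, each closed in $N$, and put $M=N\setminus\Delta$. For $p\in\Delta$, let $T_p\Delta$ be the union of the tangent spaces of those submanifolds that pass through $p$, and give $M_p=T_pN\setminus T_p\Delta$ the Euclidean metric $g(p)$. Suppose that for every $p\in\Delta$:
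\begin{enumerate}
\item $M_p$ is aspherical and $\widehat{M_p}$ is $\cat(0)$;
\item $\pi_1(B\setminus\Delta)\to\pi_1(M)$ is injective for all small balls $B$ centered at $p$.
\end{enumerate}
Then $\widehat M_g$ is $\cat(0)$.
\end{thm}

In \cite[Thm.~1.3]{All} the hypotheses are that each $M_p$ is aspherical and that each tangent space of $\widehat M_g$ is $\cat(0)$. By \cite[\S5]{All}, the tangent space at a point over $p$ is the completion of a cover of $M_p$. This cover corresponds, under the exponential map, to a component of the preimage of $B\setminus\Delta$ in $\widetilde M$. Condition (2) says that it is the universal cover, so the tangent space is $\widehat{M_p}$.

The second result supplies the one local model that is not elementary.

\begin{thm}[Panov--Petrunin {\cite[Cor.~1.3]{PP16}}]\label{thm:A2}
If $M=\{z\in\C^3: z_i\neq z_j \text{ for } i\neq j\}$, then $\widehat M$ is $\cat(0)$.
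\end{thm}

We also need the following form of the fact that limits of $\cat(0)$ spaces are $\cat(0)$.

\begin{lem}\label{lem:limit}
Let $g_\eps$, for $\eps\geq0$, be Riemannian metrics on a connected manifold $M$. Suppose that $g_\eps\geq g_0$ and that $g_\eps\to g_0$ uniformly on compact sets as $\eps\to0$. If $\widehat M_{g_\eps}$ is $\cat(0)$ for every $\eps>0$, then so is $\widehat M_{g_0}$.
\end{lem}

\begin{proof}
Let $d_\eps$ and $\ell_\eps$ denote distance and length in $\widetilde M$ with respect to $g_\eps$. For any piecewise smooth path $c$ from $x$ to $y$ in $\widetilde M$,
\[
d_0(x,y)\leq d_\eps(x,y)\leq\ell_\eps(c),\qquad\text{and}\qquad \ell_\eps(c)\to\ell_0(c).
\]
Since $\ell_0(c)$ can be taken arbitrarily close to $d_0(x,y)$, it follows that $d_\eps\to d_0$ pointwise.

By \cite[Prop.~II.1.11]{BH}, a complete length space is $\cat(0)$ if and only if it satisfies the four-point condition: for any points $x_1,\dots,x_4$ there are $\bar x_1,\dots,\bar x_4\in\R^2$ with
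\[
|\bar x_i-\bar x_{i+1}|=d(x_i,x_{i+1}),\qquad |\bar x_i-\bar x_{i+2}|\geq d(x_i,x_{i+2})\qquad(i \bmod 4).
\]
By compactness, this is a closed condition on the six distances. It holds in $(\widetilde M,d_\eps)$ for $\eps>0$. It therefore holds in $(\widetilde M,d_0)$, and then in the completion $\widehat M_{g_0}$, which is a complete length space.
\end{proof}

\section{Background on Artin groups and Coxeter groups}\label{sec:background}

Let $\Gamma$ be a Coxeter--Dynkin diagram with vertex set $S$, Coxeter group $W=W(\Gamma)$ and Artin group $A=A(\Gamma)$. For $T\subseteq S$, write $W_T$ and $A_T$ for the subgroups generated by $T$. The diagram is \emph{spherical} if $W$ is finite. Its \emph{dimension} is the largest size of a set $T$ with $W_T$ finite. The \emph{Deligne complex} $\Phi(\Gamma)$ is the geometric realization of the poset of cosets $aA_T$ with $W_T$ finite. Its Moussong metric is defined in \cite[\S4.4]{CD95}, and we need only Proposition \ref{prop:CD} below about it.

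Suppose that $\Gamma$ is spherical and $|S|\geq2$. Then $W$ is a reflection group on a Euclidean space $V$ of dimension $|S|$, with fundamental chamber
\[
C=\{x\in V:\langle x,\alpha_s\rangle\geq0\text{ for all }s\in S\},
\]
where the $\alpha_s$ are unit vectors. Let $C^\circ$ be the interior of $C$, and for $x\in C$ let $T(x)=\{s\in S:\langle x,\alpha_s\rangle=0\}$. Glue copies of $C$ to form
\[
X(\Gamma)=(A\times C)/\!\sim,\qquad (a,x)\sim(b,x)\iff a^{-1}b\in A_{T(x)},
\]
with the path metric, and write $[a,x]$ for the class of $(a,x)$. The points $[a,x]$ with $|x|=1$ form the \emph{spherical Deligne complex} $D(\Gamma)$, and its path metric is the \emph{spherical Moussong metric}. Since $A_T\cap A_{T'}=A_{T\cap T'}$ \cite{vdL}, this is the simplicial complex of cosets of the subgroups $A_{S\setminus\{s\}}$ used in \cite{GH}. The space $X(\Gamma)$ is the Euclidean cone over $D(\Gamma)$, and both are complete geodesic spaces \cite[Ch.~I.5, I.7]{BH}.

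\begin{prop}[Charney--Davis \cite{CD95}]\label{prop:CD}
Let $\Gamma$ be any Coxeter--Dynkin diagram. If $D(\Lambda)$ is $\cat(1)$ for every connected spherical subdiagram $\Lambda$ with at least three vertices, then the Moussong metric on $\Phi(\Gamma)$ is $\cat(0)$, and the $K(\pi,1)$ conjecture holds for $A(\Gamma)$.
\end{prop}

For spherical $\Gamma$, let $M=M(\Gamma)$ be the complement in $V\oplus iV$ of the complexified mirrors of $W$. Thus $x+iy\in M$ if and only if no mirror contains both $x$ and $y$. The group $W$ acts freely on $M$. Brieskorn \cite{Bri} showed that $\pi_1(M/W)\cong A$, with the generator $s$ represented by the image of the semicircle
\[
c_{s,x}(t)=x+(e^{i\pi t}-1)\langle x,\alpha_s\rangle\alpha_s,\qquad 0\leq t\leq1,
\]
which joins a base point $x\in C^\circ$ to $sx$.

Hence $A$ acts by isometries on $\widetilde M$ and $\widehat M$, covering the action of $W$ on $M$. Fix a lift $U\subset\widetilde M$ of the convex set $C^\circ+iV$, and let $\tilde x\in U$ be the lift of $x\in C^\circ$. The lift of $c_{s,x}$ that starts at $\tilde x$ ends at $s\tilde x$. The translates $aU$ are disjoint. Their union is the dense set of points lying over some $x+iy$ with $x$ on no mirror.

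\section{Geometry of \texorpdfstring{$D(\Gamma)$}{D(Gamma)}}\label{sec:geometry}

In this section $\Gamma$ is spherical, $X=X(\Gamma)$ and $M=M(\Gamma)$. The following implication is due to Allcock \cite{All}; we include a proof for completeness.

\begin{prop}\label{prop:retract}
If $\widehat M$ is $\cat(0)$, then $D(\Gamma)$ is $\cat(1)$.
\end{prop}

\begin{proof}
We construct $1$-Lipschitz maps $\iota:X\to\widehat M$ and $r:\widehat M\to X$ with $r\circ\iota=\mathrm{id}$. Then $\iota$ is an isometric embedding of the geodesic space $X$, so $X$ is $\cat(0)$. By Berestovskii's theorem \cite[Thm.~II.3.14]{BH}, a space is $\cat(1)$ if and only if its Euclidean cone is $\cat(0)$, and the proposition follows.

\smallskip
\emph{The map $\iota$.} The map $x\mapsto\tilde x$ is $1$-Lipschitz on the convex set $C^\circ$, so it extends to a $1$-Lipschitz map $C\to\widehat M$. The length of $c_{s,x}$ gives
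\[
d(\tilde x,s\tilde x)\leq\pi\langle x,\alpha_s\rangle
\]
for $x\in C^\circ$, and by continuity for all $x\in C$. Therefore $A_{T(x)}$ fixes $\tilde x$, and $\iota[a,x]=a\tilde x$ is well defined. It is $1$-Lipschitz on each copy of $C$, and hence on $X$.

\smallskip
\emph{The map $r$.} For $a\in A$ and $z\in U$ lying over $x+iy$, put $r(az)=[a,x]$. This map does not increase the lengths of paths inside any one $aU$.

Consider a path that leaves $U$ transversally through a point over $x+iy$, where $x$ lies on just one mirror. Then $T(x)=\{s\}$ for some $s$, and $x+iy$ belongs to one of the two convex sets
\[
P_s^\pm=\{x'+iy' : x'\in C,\ T(x')=\{s\},\ \pm\langle y',\alpha_s\rangle>0\}.
\]
The translate of $U$ that the path enters depends only on which of these sets it crosses. Brieskorn's semicircle for $s$ crosses $P_s^+$, and its lift runs from $U$ to $sU$. Applying $s^{-1}$ to this lift and reversing it gives a path from $U$ to $s^{-1}U$ that crosses $sP_s^+=P_s^-$. So our path enters $s^{\pm1}U$. The one-sided limits of $r$ at the crossing are $[1,x]$ and $[s^{\pm1},x]$, and these are equal. By equivariance, $r$ is continuous at every such crossing out of any $aU$.

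The points whose real part lies on two or more mirrors form a finite union of subspaces of real codimension $2$. By general position, any two points of $\bigcup_a aU$ are therefore joined by a polygonal path whose length is arbitrarily close to their distance, and which leaves $\bigcup_a aU$ only at finitely many crossings of the kind just considered. The map $r$ takes such a path to a path that is no longer. Thus $r$ is $1$-Lipschitz on a dense subset of $\widehat M$. Since $X$ is complete, $r$ extends to a $1$-Lipschitz map on $\widehat M$.

Finally, $r(\iota[a,x])=[a,x]$ for $x\in C^\circ$, and hence for all $x\in C$ by continuity.
\end{proof}

\section{Deforming the metric on \texorpdfstring{$M(B_3)$}{M(B3)}}\label{sec:deform}

The group $W=W(B_3)$ acts on $\C^3$ by signed permutations of the coordinates. Let $N=(\C^*)^3$ be the complement of the three mirrors $z_i=0$, and let $\Delta\subset N$ be the union of the six sets $\{z\in N:z_i=\pm z_j\}$. Then $M=M(B_3)$ equals $N\setminus\Delta$. For $\eps\geq0$, give $N$ the metric
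\[
g_\eps=\sum_{i=1}^3\Bigl(1+\frac{\eps}{|z_i|^2}\Bigr)|dz_i|^2.
\]
We verify the hypotheses of Theorem \ref{thm:allcock} for a fixed $\eps>0$.

\subsection{The ambient manifold}

\begin{lem}\label{lem:ambient}
The manifold $(N,g_\eps)$ is complete and has nonpositive sectional curvature. Each of the six sets making up $\Delta$ is a totally geodesic submanifold of codimension $2$, closed in $N$.
\end{lem}

\begin{proof}
In the coordinate $z=e^{u+i\theta}$, each factor $\C^*$ carries the metric
\[
(e^{2u}+\eps)(du^2+d\theta^2).
\]
This dominates the flat cylinder metric $\eps(du^2+d\theta^2)$, so it is complete. Its curvature is
\[
-\frac{1}{2(e^{2u}+\eps)}\,\frac{d^2}{du^2}\log(e^{2u}+\eps)=-\frac{2\eps e^{2u}}{(e^{2u}+\eps)^3}<0.
\]
Completeness and nonpositive curvature pass to Riemannian products. Signed permutations are isometries of $(N,g_\eps)$, and each of the six sets is the fixed set of one of them, so it is closed and totally geodesic.
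\end{proof}

\subsection{The local models}

\begin{lem}\label{lem:local}
Conditions \textup{(1)} and \textup{(2)} of Theorem \ref{thm:allcock} hold at every $p\in\Delta$.
\end{lem}

\begin{proof}
(1) The coordinates of $p$ are nonzero. After applying an element of $W$, we may therefore assume that the mirrors through $p$ are either the single hyperplane $z_1=z_2$, or the three hyperplanes $z_i=z_j$. The metric at $p$ is $\sum\lambda_i|dz_i|^2$, where $\lambda_i=\lambda_j$ whenever $p_i=p_j$. Rescaling each coordinate by $\sqrt{\lambda_i}$ identifies $M_p$ isometrically with one of the following subsets of the standard $\C^3$:
\[
\{z_1\neq z_2\}\qquad\text{or}\qquad\{z_i\neq z_j\text{ for all }i\neq j\}.
\]

The first is isometric to $\C^2\times\C^*$, which is aspherical. Its completed universal cover is the product of $\C^2$ with the Euclidean cone over $\R$. This is $\cat(0)$ because $\R$ is $\cat(1)$.

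The second is homeomorphic to $\C\times\C^*\times(\C\setminus\{0,1\})$ by the map
\[
z\mapsto\Bigl(z_1,\ z_2-z_1,\ \frac{z_3-z_1}{z_2-z_1}\Bigr),
\]
so it is aspherical. Its completed universal cover is $\cat(0)$ by Theorem \ref{thm:A2}.

(2) Let $\Delta_p\subset\C^3$ be the union of the mirrors through $p$. A small ball $B$ centered at $p$ is convex in $\C^3$ and meets no other mirror. Since $\Delta_p$ is invariant under dilations centered at $p$, the composite
\[
B\setminus\Delta\hookrightarrow M\hookrightarrow\C^3\setminus\Delta_p
\]
is a homotopy equivalence. So the first inclusion is injective on $\pi_1$.
\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
By Lemmas \ref{lem:ambient} and \ref{lem:local} and Theorem \ref{thm:allcock}, the space $\widehat M_{g_\eps}$ is $\cat(0)$ for every $\eps>0$. We have $g_\eps\geq g_0$, and $g_\eps$ converges to the Euclidean metric $g_0$ uniformly on compact subsets of $M$. By Lemma \ref{lem:limit}, $\widehat M_{g_0}$ is $\cat(0)$.
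\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat1}]
Combine Theorem \ref{thm:complex} with Proposition \ref{prop:retract}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cat0}]
Under the hypotheses, a connected spherical subdiagram of $\Gamma$ with at least three vertices has type $A_3$ or $B_3$. The complex $D(A_3)$ is $\cat(1)$ by the main theorem of \cite{Cha}, and $D(B_3)$ is $\cat(1)$ by Theorem \ref{thm:cat1}. Now apply Proposition \ref{prop:CD}.
\end{proof}

\begin{rem}
The rank matters only in part (1) of Lemma \ref{lem:local}. For $B_n$, the same metrics on $(\C^*)^n$ have as local models the products of configuration spaces of at most $n$ points in $\C$, and these are aspherical. So Allcock's conjecture for $A_1,\dots,A_{n-1}$ implies his conjecture for $B_n$. The argument does not apply to $H_3$, because it needs the whole reflection group to preserve a set of pairwise orthogonal mirrors.
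\end{rem}

\begin{thebibliography}{CD95}

\bibitem[All13]{All}
D.~Allcock, \emph{Completions, branched covers, Artin groups, and singularity theory}, Duke Math. J. \textbf{162} (2013), 2645--2689. Numbering as in arXiv:1106.3459.

\bibitem[BH99]{BH}
M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bri71]{Bri}
E.~Brieskorn, \emph{Die Fundamentalgruppe des Raumes der regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math. \textbf{12} (1971), 57--61.

\bibitem[CD93]{CD93}
R.~Charney and M.~W. Davis, \emph{Singular metrics of nonpositive curvature on branched covers of Riemannian manifolds}, Amer. J. Math. \textbf{115} (1993), 929--1009.

\bibitem[CD95]{CD95}
R.~Charney and M.~W. Davis, \emph{The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups}, J. Amer. Math. Soc. \textbf{8} (1995), 597--627.

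\bibitem[Cha04]{Cha}
R.~Charney, \emph{The Deligne complex for the four-strand braid group}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3881--3897.

\bibitem[Dem82]{Dem}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 457--511.

\bibitem[GH25]{GH}
K.~Goldman and A.~Herron, \emph{The Deligne complex for the $B_3$ Artin group}, arXiv:2503.15820.

\bibitem[Hae21]{Hae}
T.~Haettel, \emph{Lattices, injective metrics and the $K(\pi,1)$ conjecture}, arXiv:2109.07891.

\bibitem[HP25]{HP}
J.~Huang and P.~Przytycki, \emph{353-combinatorial curvature and the $3$-dimensional $K(\pi,1)$ conjecture}, arXiv:2509.06914.

\bibitem[Hua24]{Hua}
J.~Huang, \emph{Cycles in spherical Deligne complexes and $K(\pi,1)$-conjecture for Artin groups}, arXiv:2405.12068.

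\bibitem[KP02]{KP}
R.~P. Kent IV and D.~Peifer, \emph{A geometric and algebraic description of annular braid groups}, Internat. J. Algebra Comput. \textbf{12} (2002), 85--97.

\bibitem[Ope26]{OAI}
OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PP16]{PP16}
D.~Panov and A.~Petrunin, \emph{Ramification conjecture and Hirzebruch's property of line arrangements}, Compos. Math. \textbf{152} (2016), 2443--2460. Numbering as in arXiv:1312.6856.

\bibitem[PP26]{PP26}
D.~Panov and A.~Petrunin, \emph{Braid spaces have no geodesic loops}, arXiv:2610.27437.

\bibitem[vdL83]{vdL}
H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, Ph.D. thesis, Nijmegen, 1983.

\end{thebibliography}

\end{document}
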